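\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dW}{\,d\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tm}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Stochastic third grade fluid equations]{Stochastic third grade fluid equations with Navier boundary conditions: global strong solutions in 2D and the sharp uniqueness threshold in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

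\begin{abstract}
We study fluids of grade three in a bounded domain of $\R^d$, $d=2,3$, with Navier boundary conditions and multiplicative Wiener noise. For every $q>d$ we construct a unique maximal pathwise solution for an initial velocity in $W^{2,q}$ and a force in $L^1_tL^q_x$, without moment assumptions. The $H^3$ regularity of the data persists throughout its life span. In two dimensions this solution is global. In three dimensions we show that $q=3$ is the exact threshold for uniqueness. It holds in $W^{2,3}$, whereas, already without noise, there is a force in $C_tL^q_x$ for all $q<3$ that produces a continuum of solutions starting from rest, each in $C_tW^{2,q}_x$ for all $q<3$. In particular, three-dimensional $H^2$ solutions with square integrable force are not unique.
\end{abstract}

\maketitle
\noindent\textbf{MSC:} 35R60, 60H15, 35A02, 76A05, 76D03.

\section{Introduction}

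This paper deals with the well-posedness of the stochastic third grade fluid equation
\begin{equation}\label{eq1}
dv+\Big(-\nu\Delta y+(y\cdot\nabla)v+\sum_jv^j\nabla y^j-(\alpha_1+\alpha_2)\dv(A^2)-\beta\dv(|A|^2A)\Big)dt=(U-\nabla\mathbf P)dt+G(\cdot,y)\dW
\end{equation}
in a smooth bounded domain of dimension two or three, under the Navier slip condition. Here $y$ is the divergence-free velocity, $v=v(y)=y-\alpha_1\Delta y$, $A=A(y)=\nabla y+\nabla y^T$, $\mathbf P$ is the pressure, $U$ is a force and $\mathcal W$ is a cylindrical Wiener process. The model describes viscoelastic fluids of differential type \cite{FR}. Since $\alpha_1>0$, the viscosity has no smoothing effect, and the regularity of the solution must be carried by the data.

For the deterministic Dirichlet problem, local solutions were obtained in $H^3$ by Amrouche and Cioranescu \cite{AC97} and in $W^{2,q}$, $q>3$, by Bresch and Lemoine \cite{BL}. Busuioc and Iftimie \cite{BI04,BI06} used the cubic term to construct global $H^2$ solutions for large data, in the whole space and under Navier conditions. In 2D they proved uniqueness and propagation of $H^3$ regularity. Uniqueness in 3D was left open. With noise, $H^2$ solutions are known to exist in the pathwise sense in 2D \cite{CDG} and in the martingale sense in 3D \cite{AC20}.

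Tahraoui and Cipriano \cite[Theorem 3.1]{TC} proved that \eqref{eq1} has a unique maximal local solution in $H^3$, for $d=2,3$ and for data $y_0\in H^3$, $U\in L^p_tH^1_x$ with moments of order $p>4$. They point out in \cite[Remark 4.1]{TC} that it is unclear how to carry the deterministic 2D argument for global $H^3$ regularity over to this setting. Accordingly, the control problem in \cite{TC2} is posed up to a stopping time. Kinra and Cipriano \cite{KC} later obtained global $H^3$ solutions on the 2D torus for additive noise, by subtracting an Ornstein--Uhlenbeck process with values in $H^5$. To our knowledge, the case of multiplicative noise and the case of a boundary have remained open.

We improve the theorem of \cite{TC} in three ways.
\begin{itemize}
\item The local theory holds for $y_0\in W^{2,q}$ and $U\in L^1_tL^q_x$, for any $q>d$, without moments and without assuming that the domain is simply connected. The solution is continuous in $H^3$ when the data allow it, and it can break down only if $\int\|y\|_{W^{1,\infty}}^2dt$ diverges (Theorem \ref{T1}).
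\item In 2D, with $\beta>0$, the solution is global (Theorem \ref{T2}).
\item In 3D, the bound $q>3$ cannot be lowered, except possibly to the endpoint. For $\beta>0$ uniqueness holds at $q=3$, and it fails for every $q<3$ (Theorem \ref{T3}). Taking $q=2$ settles in the negative the uniqueness problem for the 3D solutions of \cite{BI06} with square integrable force.
\end{itemize}

For existence we use the impulse formulation of the equation \cite{Os}, solved along characteristics with a time delay. The $H^1$ stability estimate and the $H^2$ estimate are versions of those in \cite{BI04,BI06,CDG}, and we include their proofs. The passage to global solutions combines the Brezis--Wainger inequality \cite{BW} with a pathwise logarithmic Gronwall lemma.

The counterexample comes from the term $(w\cdot\nabla)A(y)$ in the equation for the difference $w$ of two solutions. A first oscillating pulse records $w$ as a phase shift. A second pulse, in quadrature with the first, converts the shift into a mean stress, which reproduces $w$, amplified, at a larger scale. Infinitely many such steps fit into a finite time. Defining the force as the residual of an unstable background follows Vishik \cite{Vi} and Albritton, Bru\'e and Colombo \cite{ABC}. Chains of layers acting on one another appear in C\'ordoba and Mart\'inez-Zoroa \cite{CM}, and non-uniqueness by transfer from high to low frequencies appears in Coiculescu and Palasek \cite{CP}. For the related Euler-$\alpha$ equations, Beekie and Novack \cite{BN} used convex integration to build non-conservative solutions of much lower regularity. We have not seen the two-pulse mechanism elsewhere.

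Section \ref{S2} fixes the setting and Section \ref{S3} states the results. In Section \ref{S4} we introduce the delayed system, and in Section \ref{S5} we obtain the maximal solution as its limit. Sections \ref{S6} and \ref{S7} treat dimensions two and three, respectively.

\section{Content of the study}\label{S2}

Let $D\subset\R^d$, $d=2,3$, be a smooth bounded domain with outward normal $\eta$. We write $\nabla y=(\partial_jy^i)_{i,j}$, $\alpha=\alpha_1$ and
\[
f(y)=\nu\Delta y+\dv\big((\alpha_1+\alpha_2)A^2+\beta|A|^2A\big).
\]
The problem is
\begin{equation}\label{I}
\begin{cases}
dv(y)+\big((y\cdot\nabla)v(y)+\nabla y^Tv(y)\big)dt=(f(y)+U-\nabla\mathbf P)dt+G(\cdot,y)\dW&\text{in }D,\\
\dv y=0\ \text{ in }D,\qquad y\cdot\eta=0,\quad (A(y)\eta)_{\rm tan}=0\ \text{ on }\partial D,\qquad y(0)=y_0.
\end{cases}
\end{equation}
We assume throughout that
\begin{equation}\label{moduli}
\nu\ge0,\qquad\alpha_1>0,\qquad\text{and either }\beta>0\text{ or }\beta=\alpha_1+\alpha_2=0.
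\end{equation}
This is implied by the conditions in \cite{TC}, which include $|\alpha_1+\alpha_2|\le\sqrt{24\nu\beta}$.

\subsection{The functional setting}
The norms of $L^p(D)$ and $W^{k,p}(D)$ are $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$, and $(\cdot,\cdot)$ is the $L^2$ product. Set
\begin{gather*}
H=\{y\in L^2:\dv y=0,\ y\cdot\eta=0\},\qquad V=H\cap H^1,\\
W=\{y\in V\cap H^2:(A(y)\eta)_{\rm tan}=0\},\qquad W_p=W\cap W^{2,p},\qquad\widetilde W=W\cap H^3.
\end{gather*}
The product $(y,\phi)_V=(y,\phi)+\frac\alpha2(A(y),A(\phi))$ defines a norm equivalent to that of $H^1$, and $(v(y),\phi)=(y,\phi)_V$ for $y\in W$, $\phi\in V$. Let $\PP$ be the Leray projector onto $H$ and $\QQ=I-\PP$. For $\mu\in V'$ define $J\mu\in V$ by $(J\mu,\phi)_V=\langle\mu,\phi\rangle$ for all $\phi\in V$. We use the following classical facts; see \cite{FM,Te} for $\PP$ and \cite{BR,SS,AR} for $J$.

\begin{theorem}\label{Stokes}
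Let $2\le p<\infty$ and $k\ge0$. The operator $\PP$ is bounded on $L^p$ and on $H^k$, and $\|\PP\mu\|_{1,2}\le C(\|\mu\|_2+\|\curl\mu\|_2)$. The operator $J$ is bounded from $L^p$ to $W_p$ and from $H^k$ to $H^{k+2}$.
\end{theorem}

We have $J\PP=J$, $Jv(y)=y$ and $\PP v(J\mu)=\PP\mu$. Hence $\|\PP v(y)\|_p$ is an equivalent norm on $W_p$, and smooth fields are dense in $V$ and in $W_p$. The chain rule and the inequality $\|\nabla A\|_4^2\le C\|A\|_\infty\|A\|_{2,2}$ give
\begin{equation}\label{tame}
\|f(y)\|_p\le C(1+\|y\|_{1,\infty}^2)\|y\|_{2,p},\qquad\|f(y)\|_{1,2}\le C(1+\|y\|_{1,\infty}^2)\|y\|_{3,2}.
\end{equation}

Let $[u,\phi]=(u\cdot\nabla)\phi-(\phi\cdot\nabla)u$. If $u\in W$ and $\phi\in V$, then $[u,\phi]\in H$, because $((u\cdot\nabla)\phi,\nabla\psi)=-(\phi,\nabla^2\psi\,u)$ is symmetric in $u$ and $\phi$. The drift of \eqref{I} is the continuous map $\cN:W\to V'$ given by
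\[
\langle\cN(y),\phi\rangle=(v(y),[y,\phi])+(f(y),\phi).
\]
For matrices $L_1,L_2$ with $A_i=L_i+L_i^T$, put $Q(L_1,L_2)=\alpha(L_1^TA_2+A_2L_1)+\alpha_2A_1A_2$. Define
\[
B(a,b,\phi)=((a\cdot\nabla)b,\phi)+\tfrac12\big(\alpha(a\cdot\nabla)A(b)+Q(\nabla a,\nabla b),A(\phi)\big).
\]

\begin{lemma}\label{stress}
For $y\in W$ and $\phi\in V$,
\begin{align}
(f(y),\phi)&=-\tfrac12\big(\nu A+(\alpha_1+\alpha_2)A^2+\beta|A|^2A,A(\phi)\big),\label{fweak}\\
\langle\cN(y),\phi\rangle&=-B(y,y,\phi)-\tfrac12\big(\nu A+\beta|A|^2A,A(\phi)\big).\label{Nweak}
\end{align}
\end{lemma}

\begin{proof}
By density, $y$ and $\phi$ may be taken smooth. On $\partial D$ the normal is an eigenvector of $A$, so integration by parts gives \eqref{fweak}. Next, $[y,\phi]\in V$, so $(v(y),[y,\phi])=(y,[y,\phi])_V$, and $(y,[y,\phi])=-((y\cdot\nabla)y,\phi)$. With the Lie derivative $\mathcal L_uS=(u\cdot\nabla)S+\nabla u^TS+S\nabla u$ we have $A([y,\phi])=\mathcal L_yA(\phi)-\mathcal L_\phi A$. Moreover,
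\[
(A,\mathcal L_yA(\phi))=(2A^2-\mathcal L_yA,A(\phi)),\qquad(A,\mathcal L_\phi A)=(A^2,A(\phi)).
\]
Adding \eqref{fweak} gives \eqref{Nweak}.
\end{proof}

\subsection{The stochastic setting}
We fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$ satisfying the usual conditions and independent $(\mathcal F_t)$-Brownian motions $\mathcal W=(\mathcal W_k)_{k\ge1}$. The noise is $G\dW=\sum_kG_k\,d\mathcal W_k$, with Borel maps $G_k:[0,\infty)\times W\to L^2$. For a sequence $g=(g_k)$ we write $\|g\|_p=\|(\sum_k|g_k|^2)^{1/2}\|_p$, and $\|g\|_X^2=\sum_k\|g_k\|_X^2$ when $X$ is a Hilbert space.

\section{The main results}\label{S3}

For $2\le q<\infty$ we consider the following hypotheses, in which $C_G$ is a constant.
\begin{itemize}
\item[$\mathcal H_q$:] $y_0$ is $\mathcal F_0$-measurable with values in $W_q$, and $U$ is predictable with paths in $L^1_{\rm loc}([0,\infty);L^q)$. For $p\in\{2,q\}$ and $y,z\in W_p$,
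\[
\|G(t,y)-G(t,z)\|_{V'}\le C_G\|y-z\|_V,\qquad\|G(t,y)\|_p\le C_G(1+\|y\|_{2,p}).
\]
\item[$\widetilde{\mathcal H}$:] $y_0\in\widetilde W$ and $U\in L^1_{\rm loc}([0,\infty);H^1)$ a.s., and $\|G(t,y)\|_{H^1}\le C_G(1+\|y\|_{3,2})$ for $y\in\widetilde W$.
\end{itemize}
The data of \cite{TC} and its noise $G_k(t,y)=\sigma_k(t,y(\cdot))$, extended by zero after the final time, satisfy $\mathcal H_4$ and $\widetilde{\mathcal H}$. Additive $H^1$-valued noise and the linear noise $v(y)\,d\mathcal W_1$ are also covered.

\begin{definition}
A \emph{local solution} of \eqref{I} is a pair $(y,\tau)$ such that $\tau$ is a bounded stopping time, $y(\cdot\wedge\tau)$ is adapted with paths in $C([0,\tau];V)\cap L^\infty(0,\tau;W)$, and a.s., for all $t\le\tau$ and $\phi\in V$,
\begin{equation}\label{weak}
(y(t),\phi)_V=(y_0,\phi)_V+\int_0^t\langle\cN(y)+U,\phi\rangle ds+\int_0^t(G(\cdot,y),\phi)\dW.
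\end{equation}
It is a \emph{local $W_q$-solution} if its paths lie in $C([0,\tau];W_q)$.
\end{definition}

\begin{definition}
Let $q>d$. A pair $(y,\tm)$ is a \emph{maximal $W_q$-solution} if $\tm>0$ is the increasing limit of stopping times $\tau_M<\tm$, each $(y,\tau_M)$ is a local $W_q$-solution, and $\sup_{t<\tm}\|y(t)\|_{1,\infty}=\infty$ a.s.\ on $\{\tm<\infty\}$.
\end{definition}

\begin{theorem}\label{T1}
Let $d\in\{2,3\}$ and $d<q<\infty$, and assume $\mathcal H_q$.
\begin{enumerate}
\item[(i)] There is a unique maximal $W_q$-solution $(y,\tm)$ of \eqref{I}. Every local solution $(z,\tau)$ with the same data equals $y$ on $[0,\tau]\cap[0,\tm)$.
\item[(ii)] Almost surely on $\{\tm<\infty\}$, we have $\int_0^{\tm}\|y\|_{1,\infty}^2dt=\infty$.
\item[(iii)] If $\widetilde{\mathcal H}$ also holds, then $y\in C([0,\tm);\widetilde W)$ a.s.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
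Let $d=2$, $\beta>0$ and $2<q<\infty$, and assume $\mathcal H_q$. Then $\tm=\infty$ a.s. In particular, under $\widetilde{\mathcal H}$ the solution belongs a.s.\ to $C([0,\infty);H^3)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d=3$.
\begin{enumerate}
\item[(i)] Assume $\beta>0$ and $\mathcal H_2$. Two local solutions with the same data coincide on their common interval if one of them has paths in $L^1_tW^{2,3}_x$.
\item[(ii)] Let $G=0$, $y_0=0$ and $T>0$. There is a deterministic force $U$, smooth on $\overline D\times(0,T]$, for which \eqref{I} has distinct solutions $y^\lambda$, $0\le\lambda\le1$, on $[0,T]$, and
\[
U\in C([0,T];L^q),\qquad y^\lambda\in C([0,T];W_q\cap C^1(\overline D))\qquad\text{for every }q\in[2,3).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{T1} with $q=4$ contains \cite[Theorem 3.1]{TC}. The moment bounds in the definition of a local solution used there follow by stopping $y$ when $\|y\|_{3,2}$ reaches $\|y_0\|_{3,2}+M$.
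\end{remark}

\begin{remark}
Theorem \ref{T2} is an almost sure statement and gives no moments of the $H^3$ norm. In 3D we do not prove existence at $q=3$. The force in Theorem \ref{T3}(ii) is not in $L^1_tL^3_x$, and global regularity and uniqueness for smooth forces remain open.
\end{remark}

\section{Approximation (delayed system)}\label{S4}

\subsection{Two auxiliary lemmas}
For a continuous process $Z$ we write $Z^*(t)=\sup_{s\le t}Z(s)$. The first lemma rests on the Az\'ema--Yor identity \cite{AY}.

\begin{lemma}\label{gron}
Let $Z>0$ satisfy $dZ=b\,dt+d\cM$, where $\cM$ is a continuous local martingale. Assume that $b\le aZ^*$ and $d\langle\cM\rangle\le c(Z^*)^2dt$, with a process $a\ge0$ and a constant $c$. Then
\[
\log Z^*(t)\le\log Z(0)+1+\int_0^ta\,ds+\widetilde\cM(t),
\]
where $\widetilde\cM$ is a martingale starting from $0$ with $\langle\widetilde\cM\rangle_t\le ct$.
\end{lemma}

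\begin{proof}
The measure $dZ^*$ is carried by $\{Z=Z^*\}$, so $d(Z/Z^*)=dZ/Z^*-d\log Z^*$. Integrate this identity, use $Z>0$, and put $\widetilde\cM=\int d\cM/Z^*$.
\end{proof}

By Doob's inequality, $\mathbb E\sup_{t\le T}\widetilde\cM^2\le4cT$. By monotone convergence, the same bound holds for the supremum over $t<\tm\wedge T$ when $Z$ is only defined on $[0,\tm)$.

We next consider the linear equation $d\mu+((u\cdot\nabla)\mu+\nabla u^T\mu)dt=h\,dt+g\dW$ in the form
\begin{equation}\label{lie}
d(\mu,\phi)=\big((\mu,[u,\phi])+(h,\phi)\big)dt+(g,\phi)\dW,\qquad\phi\in C^1(\overline D).
\end{equation}

\begin{lemma}\label{transport}
Let $2\le p<\infty$, and let $u$ be adapted with paths in $C([0,\tau];W\cap C^1(\overline D))$, or only in $C([0,\tau];C^1(\overline D))\cap L^\infty(0,\tau;W)$. Let $\mu_0\in L^p$ be $\mathcal F_0$-measurable, and let $h,g$ be predictable with $\int_0^\tau(\|h\|_p+\|g\|_p^2)dt<\infty$ a.s.
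\begin{enumerate}
\item[(a)] Equation \eqref{lie} has a unique solution starting from $\mu_0$ with paths in $L^\infty(0,\tau;L^p)$. It is continuous in $L^p$, and $d\|\mu\|_p^p=b\,dt+d\cM$ with
\[
b\le p\,(h-\nabla u^T\mu,|\mu|^{p-2}\mu)+C\|\mu\|_p^{p-2}\|g\|_p^2,\qquad d\langle\cM\rangle\le C\|\mu\|_p^{2p-2}\|g\|_p^2dt.
\]
\item[(b)] Suppose that $\curl\mu_0\in L^2$ and $\int_0^\tau(\|\curl h\|_2+\|\curl g\|_2^2)dt<\infty$. Then $\omega=\curl\mu$ is continuous in $L^2$, and $d\|\omega\|_2^2=b\,dt+d\cM$ with
\[
b\le C\|\nabla u\|_\infty\|\omega\|_2^2+2(\curl h,\omega)+\|\curl g\|_2^2,\qquad d\langle\cM\rangle\le4\|\omega\|_2^2\|\curl g\|_2^2dt.
\]
\item[(c)] Suppose that $m=\PP m$ has paths in $L^\infty(0,\tau;L^p)$ and satisfies \eqref{lie} for all $\phi\in V$. Then it satisfies \eqref{lie} for all $\phi\in C^1(\overline D)$, with $h$ and $g$ replaced by $\PP h+\QQ(A(u)m)$ and $\PP g$.
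\end{enumerate}
\end{lemma}

\begin{proof}
The flow $X_t$ of $u$ is an adapted family of volume-preserving $C^1$ diffeomorphisms of $\overline D$. With $F=\nabla X$, define $\mu$ by
\begin{equation}\label{kelvin}
F_t^T(\mu(t)\circ X_t)=\mu_0+\int_0^tF^T(h\circ X)ds+\int_0^tF^T(g\circ X)\dW.
\end{equation}
Then $\mu$ is continuous in $L^p$. Since $\partial_tF=(\nabla u\circ X)F$,
\[
d(\mu\circ X)=(h-\nabla u^T\mu)\circ X\,dt+g\circ X\dW.
\]
The product rule for $(\mu,\phi)=(\mu\circ X,\phi\circ X)$ gives \eqref{lie}. It\^o's formula in $L^p$ \cite{BNVW}, applied to the $C^2$ functional $\|\cdot\|_p^p$, gives the stated bounds. The difference $\delta$ of two solutions solves the homogeneous equation pathwise. Testing it with $\phi\circ X_t^{-1}$ yields $\delta(t)\circ X_t=-\int_0^t(\nabla u^T\delta)\circ X\,ds$, so $\delta=0$. This proves (a).

Pull-back commutes with the exterior derivative. That is, $\curl(F^T(\mu\circ X))$ equals $F^{-1}(\omega\circ X)$ if $d=3$ and $\omega\circ X$ if $d=2$. Taking the curl of \eqref{kelvin} therefore gives
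\[
d(\omega\circ X)=(\nabla u\,\omega+\curl h)\circ X\,dt+(\curl g)\circ X\dW,
\]
without the term $\nabla u\,\omega$ if $d=2$. This proves (b).

For (c), write a smooth $\phi$ as $\PP\phi+\nabla\psi$. Since $[u,\nabla\psi]=\nabla(u\cdot\nabla\psi)-A(u)\nabla\psi$, we have $(m,[u,\nabla\psi])=-(\QQ(A(u)m),\nabla\psi)$. So both sides of the modified equation vanish on $\nabla\psi$, and on $\PP\phi$ it is the assumed equation.
\end{proof}

\subsection{Approximation and a priori estimates}
In the rest of this section and in Section \ref{S5}, we assume $\mathcal H_q$ with $q>d$, unless stated otherwise. For $n\ge1$, let $\mu_n$ solve \eqref{lie} with
\[
\mu_n(0)=v(y_0),\quad u=u_n,\quad h=f(u_n)+U,\quad g=G(\cdot,u_n),
\]
where $y_n=J\mu_n$ and $u_n(t)=y_n\big((t-\frac1n)^+\big)$. Apply Lemma \ref{transport} successively on intervals of length $1/n$. This defines $y_n$ on $[0,\infty)$, with continuous paths in $W_q$, and in $\widetilde W$ under $\widetilde{\mathcal H}$.

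Since $\PP\mu_n=\PP v(y_n)$ and $[u_n,\phi]\in H$, we have for $\phi\in V$
\begin{gather}
d(y_n,\phi)_V=\langle\cN(y_n)+U+e_n,\phi\rangle dt+(G(\cdot,u_n),\phi)\dW,\label{approx}\\
\langle e_n,\phi\rangle=(v(y_n),[u_n-y_n,\phi])+(f(u_n)-f(y_n),\phi).\notag
\end{gather}
For $R\in\mathbb N$ let $\tau_R^n=\inf\{t:\|y_n(t)\|_{1,\infty}\ge R\}\wedge R$. From \eqref{fweak} and $V\subset L^{2q/(q-2)}$ we obtain
\begin{equation}\label{defect}
\|e_n\|_{V'}\le C_R(1+\|y_n\|_{2,q})\|y_n-u_n\|_V\qquad\text{on }[0,\tau_R^n].
\end{equation}

\begin{lemma}\label{apriori}
Fix $R$. The sequence $\sup_{t\le\tau_R^n}\|y_n\|_{2,q}$ is bounded in probability. Under $\widetilde{\mathcal H}$, so is $\sup_{t\le\tau_R^n}\|y_n\|_{3,2}$. Moreover, $\sup_{t\le\tau_R^n}\|y_n-u_n\|_V\to0$ in probability.
\end{lemma}

\begin{proof}
Let $Z=1+\|\mu_n\|_q^q$, so that $\|y_n\|_{2,q}^q+\|u_n\|_{2,q}^q\le CZ^*$. By Lemma \ref{transport}(a) and \eqref{tame}, Lemma \ref{gron} applies on $[0,\tau_R^n]$ with $a=C(1+R^2+\|U\|_q)$ and with $c$ independent of $n$. This gives the first assertion. The second follows in the same way from $Z=1+\|\mu_n\|_2^2+\|\curl\mu_n\|_2^2$, Theorem \ref{Stokes} and Lemma \ref{transport}(b).

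Before $\tau_R^n$, the drift in \eqref{approx} has $V'$ norm at most $C_R(1+\|y_n\|_{2,q})+C\|U\|_2$, and $\|G(\cdot,u_n)\|_{V'}\le C_R$. By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, the stopped stochastic integrals are bounded in $L^4(\Omega;C^{1/8}([0,R];V))$. Hence the processes $y_n(\cdot\wedge\tau_R^n)$ are equicontinuous in $V$ in probability, which gives the last assertion.
\end{proof}

\section{The strong solution}\label{S5}

\subsection{Local stability and pathwise uniqueness}

\begin{lemma}\label{stab}
Suppose that $q>d$, or that $q=d=3$ and $\beta>0$. For $y_1\in W$, $y_2\in W_q$ and $w=y_1-y_2$,
\[
\langle\cN(y_1)-\cN(y_2),w\rangle\le C(1+\|y_2\|_{2,q})\|w\|_V^2.
\]
\end{lemma}

\begin{proof}
Write $A_i=A(y_i)$ and use \eqref{Nweak}. We have $B(y_1,y_1,w)-B(y_2,y_2,w)=B(y_1,w,w)+B(w,y_2,w)$. The transport terms in $B(y_1,w,w)$ vanish, so
\[
B(y_1,w,w)=\tfrac12(\alpha_1+\alpha_2)(A_1,A(w)^2).
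\]
The embedding $V\subset L^{2q/(q-2)}$ gives
\[
|B(w,y_2,w)|\le C\|y_2\|_{2,q}\|w\|_V^2+C\int_D|A_2||A(w)||\nabla w|.
\]
If $\beta=0$, then $B(y_1,w,w)=0$ by \eqref{moduli}, and $\|A_2\|_\infty\le C\|y_2\|_{2,q}$. If $\beta>0$, Young's inequality and
\[
(|A_1|^2A_1-|A_2|^2A_2):A(w)\ge\tfrac12(|A_1|^2+|A_2|^2)|A(w)|^2
\]
absorb $C\int_D(|A_1|+|A_2|)|A(w)||\nabla w|$, at the cost of $C\|w\|_V^2$.
\end{proof}

\begin{lemma}\label{uniq}
Assume $\mathcal H_2$ and let $q$ be as in Lemma \ref{stab}. Two local solutions $y_1,y_2$ with the same data coincide on their common interval if $y_2\in L^1_tW^{2,q}_x$ a.s.
\end{lemma}

\begin{proof}
By \eqref{weak}, $y_1-y_2$ is an It\^o process in $V$. By Lemma \ref{stab}, Lemma \ref{gron} applies to $Z=\delta+\|y_1-y_2\|_V^2$, with $a=C(1+\|y_2\|_{2,q})$ and $c$ independent of $\delta>0$. Thus $Z^*/\delta$ is bounded in probability as $\delta\to0$, and $y_1=y_2$.
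\end{proof}

\subsection{Convergence of the approximations}

\begin{lemma}\label{cauchy}
For each $R$, $\sup_{t\le\tau_R^n\wedge\tau_R^k}\|y_n-y_k\|_{1,\infty}\to0$ in probability as $n,k\to\infty$.
\end{lemma}

\begin{proof}
Fix $K,\delta>0$. Stop at $\tau_R^n\wedge\tau_R^k$, or earlier if $\|y_n\|_{2,q}+\|y_k\|_{2,q}$ reaches $K$ or $\|y_n-u_n\|_V+\|y_k-u_k\|_V$ reaches $\delta$. By \eqref{approx}, \eqref{defect} and Lemma \ref{stab}, Lemma \ref{gron} applies to $Z=\delta^2+\|y_n-y_k\|_V^2$ with $a$ and $c$ depending only on $R$ and $K$. So $Z^*/\delta^2$ is bounded in probability, uniformly in $n,k,\delta$.

Let $n,k\to\infty$, then $\delta\to0$, then $K\to\infty$. By Lemma \ref{apriori}, the probability of stopping earlier tends to zero, and we obtain the claim in the norm of $V$. To conclude, use Lemma \ref{apriori} again and the inequality $\|w\|_{1,\infty}\le\eps\|w\|_{2,q}+C_\eps\|w\|_V$, which holds because $W^{2,q}\subset C^1(\overline D)$ compactly.
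\end{proof}

\subsection{Maximal solution: proof of Theorem \ref{T1}}
By Lemma \ref{cauchy}, there is a subsequence, not relabelled, such that a.s.
\[
\sum_n\ \sup_{t\le\tau_R^n\wedge\tau_R^{n+1}}\|y_{n+1}-y_n\|_{1,\infty}<\infty\qquad\text{for every }R.
\]
Define the stopping time $\tm=\sup_R\liminf_n\tau_R^n$. Then $y_n$ converges in $C^1(\overline D)$, locally uniformly on $[0,\tm)$, to an adapted process $y$.

Fix a sample point and an integer $R>\|y_0\|_{1,\infty}$. Choose $n$ such that the tail from $n$ of the series at level $R+1$ is less than $1$. Induction on $k\ge n$ shows that $\tau^k_{R+1}\ge\tau_R^n$ and $\|y_k-y_n\|_{1,\infty}<1$ on $[0,\tau_R^n]$. In particular $\tm\ge\tau_R^n>0$. Suppose that $\tm<\infty$ and that $\|y\|_{1,\infty}$ is bounded on $[0,\tm)$. Take $R>\tm$ with $\|y\|_{1,\infty}\le R-2$. Then $\tau_R^n<R$ and $\|y_n\|_{1,\infty}\le R-1$ on $[0,\tau_R^n)$, which contradicts the definition of $\tau_R^n$. So $\|y\|_{1,\infty}$ is unbounded on $[0,\tm)$ when $\tm<\infty$. The stopping times
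\[
\tau_M=\inf\{t<\tm:\|y(t)\|_{1,\infty}\ge M\}\wedge M
\]
are therefore smaller than $\tm$ and increase to $\tm$.

Almost surely, $\tau_M\le\tau^n_{M+1}$ for large $n$. A sequence that is bounded in probability has an a.s.\ finite lower limit. Hence Lemma \ref{apriori} gives $y\in L^\infty(0,\tau_M;W_q)$, and $y\in L^\infty(0,\tau_M;\widetilde W)$ under $\widetilde{\mathcal H}$.

We pass to the limit in \eqref{approx} for smooth $\phi\in V$. The expression \eqref{Nweak} is continuous under $C^1$ convergence of $y$, since $((y\cdot\nabla)A,A(\phi))=-(A,(y\cdot\nabla)A(\phi))$. The error $e_n$ tends to zero in probability by \eqref{defect}. The stochastic integrals converge in probability by the Lipschitz condition on $G$. By density, $(y,\tau_M)$ is a local solution.

Now $m=\PP v(y)$ satisfies \eqref{lie} for $\phi\in V$, with $u=y$, $h=f(y)+U$ and $g=G(\cdot,y)$. By Lemma \ref{transport}(c) and (a), $m$ is continuous in $L^q$, so $(y,\tm)$ is a maximal $W_q$-solution. Under $\widetilde{\mathcal H}$, Lemma \ref{transport}(b) applies, because $\curl\QQ=0$, and this proves (iii). Lemma \ref{uniq} and the blow-up property give the uniqueness statements in (i).

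Finally, apply Lemma \ref{gron} to $Z=e+\|m\|_q^q$, with $a=C(1+\|y\|_{1,\infty}^2+\|U\|_q)$. For each $T$ we obtain an a.s.\ finite random variable $\Xi_T$ such that
\begin{equation}\label{log}
\log(e+\|y(t)\|_{2,q})\le\Xi_T+C\int_0^t\|y\|_{1,\infty}^2ds,\qquad t<\tm\wedge T.
\end{equation}
Since $W^{2,q}\subset W^{1,\infty}$, this proves (ii).\qed

\section{Proof of Theorem \ref{T2}}\label{S6}

Here $d=2$ and $\beta>0$. Since $A$ is symmetric and trace free, $A^2=\frac12|A|^2I$. Thus $\dv(A^2)$ is a gradient.

\begin{lemma}\label{H2}
For $y\in W_q$ and $m=\PP v(y)$,
\[
2(f(y),m)-(Am,m)\le C\big(\|m\|_2^2+\|y\|_{1,4}^4\big).
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $W_q$, so we may take $y$ smooth. Let $\xi=\eta^\perp$ be the unit tangent, and put $S=|A|^2A$ and $\mathcal D=\int_D|A|^2|\nabla A|^2$.

The boundary conditions give $\curl y=-2\eta\cdot\partial_\xi y=2y\cdot\partial_\xi\eta$ on $\partial D$. Thus $\curl y=b\cdot y$ there, for a fixed smooth field $b$ on $\overline D$. Since $\Delta y=\nabla^\perp\curl y$ and $\nabla^\perp(\curl y-b\cdot y)\in H$, we have $\QQ\Delta y=\QQ\nabla^\perp(b\cdot y)$. Consequently,
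\[
m=-\alpha\Delta y+\varrho,\qquad\|\varrho\|_4\le C\|y\|_{1,4}.
\]

Two integrations by parts give
\[
(\dv S,\Delta y)=\frac12\int_D\nabla S:\nabla A+\int_{\partial D}\Big(S\eta\cdot\Delta y-\frac12S:\partial_\eta A\Big).
\]
On $\partial D$ we have $A=a(\eta\otimes\eta-\xi\otimes\xi)$ for a scalar $a$. Also $\Delta y=(\partial_\eta A)\eta+(\partial_\xi A)\xi$, and $\partial_\eta A$ is trace free. The boundary integrand therefore equals $|A|^2a\,\eta\cdot(\partial_\xi A)\xi$. Differentiating $\eta\cdot A\xi=0$ along $\partial D$ shows that it is bounded by $C|A|^4$. The $W^{1,1}$ trace inequality gives $\int_{\partial D}|A|^4\le C(\|A\|_4^4+\|A\|_4^2\mathcal D^{1/2})$. As $\nabla S:\nabla A\ge|A|^2|\nabla A|^2$, we obtain
\[
(\dv S,\Delta y)\ge\tfrac14\mathcal D-C\|A\|_4^4.
\]
The remaining terms satisfy $\nu|(\Delta y,m)|\le C\|m\|_2^2$ and
\[
|(\dv S,\varrho)|\le C\mathcal D^{1/2}\|A\|_4\|\varrho\|_4,\qquad|(Am,m)|\le C(\mathcal D^{1/2}+\|A\|_4\|\varrho\|_4)\|m\|_2.
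\]
Young's inequality completes the proof.
\end{proof}

Fix $T$. All the bounds below hold a.s.\ on $[0,\tm\wedge T)$.

By \eqref{fweak}, $2\langle\cN(y),y\rangle=-\nu\|A\|_2^2-\beta\|A\|_4^4$. Lemma \ref{gron} applies to
\[
Z=1+\|y\|_V^2+\beta\int_0^t\|A\|_4^4ds,\qquad a=C(1+\|U\|_2),
\]
so $Z$ is bounded. Korn's inequality $\|y\|_{1,4}\le C(\|A\|_4+\|y\|_2)$ then gives $\int_0^{\tm\wedge T}\|y\|_{1,4}^4dt<\infty$.

Next take $Z=1+\|m\|_2^2$. We use Lemma \ref{transport}(c), Lemma \ref{transport}(a) with $p=2$, and Lemma \ref{H2}. They allow us to apply Lemma \ref{gron} with $a=C(1+\|y\|_{1,4}^4+\|U\|_2)$. Hence $\|y\|_{2,2}$ is bounded.

The Brezis--Wainger inequality \cite{BW} states that, for $d=2$ and $q>2$,
\[
\|y\|_{1,\infty}^2\le C(1+\|y\|_{2,2}^2)\log(e+\|y\|_{2,q}).
\]
Insert it in \eqref{log} and apply Gronwall's lemma path by path. It follows that $\|y\|_{2,q}$ is bounded on $[0,\tm\wedge T)$, so $\tm\ge T$. Since $T$ is arbitrary, $\tm=\infty$.\qed

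\section{Proof of Theorem \ref{T3}}\label{S7}

Part (i) is contained in Lemma \ref{uniq}. We turn to part (ii), so $d=3$ and $G=0$. We assume that $0\in D$, and write $B_r=\{|x|<r\}$ and $\cA=\{1<|x|<2\}$.

The construction uses a number $\rho\in(0,\frac14]$, fixed in \eqref{rho} below, and a large integer $n_0$, chosen last. We require $\overline{B_{2\rho^{n_0}}}\subset D$. Put
\[
\Gamma=\rho^{-21},\quad r_n=\rho^n,\quad\eps_n=n^{-2},\quad N_n=\eps_n^{-4},\quad t_n=\sum_{k>n}\eps_k,\quad I_n=[t_n,t_{n-1}].
\]
Thus $I_n$ has length $\eps_n$, and $n$ decreases as time increases. We also require $t_{n_0}<T$. When working on $I_n$ we drop the index from $r,\eps,N$. Constants $C_0$ depend only on $D$, the material moduli and the fixed profiles below. Constants $C$, and those in $O(\cdot)$, may also depend on $\rho$. No constant depends on $n$ or $n_0$.

\subsection{Test fields and the force}
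Let $\mathsf E=e_2\otimes e_1$ and
\[
\Sigma=Q(\mathsf E,\mathsf E)=(2\alpha+\alpha_2)e_1\otimes e_1+\alpha_2e_2\otimes e_2.
\]
Choose $\psi\in C_c^\infty(B_2)$ equal to the harmonic polynomial $(x_1^3-3x_1x_2^2)/(24\alpha)$ near $\overline{B_1}$. Define the divergence-free fields
\[
\Phi^0=\nabla\partial_1\psi-(\Delta\psi)e_1,\qquad\Phi_n(x)=r_n^{-1/2}\Phi^0(x/r_n).
\]
Then $\Sigma:A(\Phi^0)(0)=1$ and $C_0^{-1}\le\|\Phi_n\|_V\le C_0$. Integration by parts gives, for $z\in V$,
\begin{equation}\label{signal}
(z,\Phi_n)_V=\int_{\cA}r_n^{1/2}z^1(r_nx)\,(\alpha\Delta^2\psi-r_n^2\Delta\psi)(x)\,dx.
\end{equation}

Let $V_n$ be the closed subspace of fields in $V$ that vanish outside $B_{r_n}$, and let $V_n^\perp$ be its orthogonal complement in $V$. Then $V_n\subset V_{n-1}$, and $\Phi_n\in V_n^\perp$ by \eqref{signal}. Each $\Phi\in V_n^\perp$ solves $\Phi-\alpha\Delta\Phi+\nabla\pi=0$, $\dv\Phi=0$ in $B_{r_n}$. Also $\|\Phi\|_{L^2(B_{r_n})}\le C_0r_n\|\Phi\|_V$, since $V\subset L^6$. Interior regularity and scaling give
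\begin{equation}\label{interior}
|\nabla^k\Phi|\le C_0r_n^{-1/2-k}\|\Phi\|_V\quad\text{on }B_{r_n/2},\qquad0\le k\le4.
\end{equation}

For $\vartheta\in\{\sin,\cos\}$ and a field $\chi\in C_c^\infty(\cA)$ with $\chi^1=0$, set
\[
Y[\chi,\vartheta]=N^{-2}\curl\big(\vartheta(Nx_1)\,e_1\times\chi\big).
\]
From now on $\vartheta$ and $\vartheta'$ are evaluated at $Nx_1$. With constants depending on $\|\chi\|_{C^3}$,
\begin{equation}\label{wave}
Y=O(N^{-1}),\qquad\nabla Y=\vartheta\,\chi\otimes e_1+O(N^{-1}),\qquad\partial_i\nabla Y=N\delta_{i1}\vartheta'\chi\otimes e_1+O(1).
\end{equation}

Take $\vartheta_1=\sin$, $\vartheta_2=\cos$ and $a_2=\alpha\Delta^2\psi$, and choose $a_1\in C_c^\infty(\cA)$ equal to $1$ on the support of $a_2$. Choose nonnegative $c_1\in C_c^\infty(0,\frac12)$ and $c_2\in C_c^\infty(\frac12,1)$ with $\int c_1=1$ and $\int c_2=2\Gamma\rho^{-3/2}$, where $c_1$ is independent of $\rho$. For $n>n_0$ and $t=t_n+\eps s\in I_n$, define
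\[
\bar y(t,x)=\eps r\sum_{j=1}^2c_j(s)\,Y[a_je_2,\vartheta_j](x/r).
\]
Put $\bar y=0$ at $t=0$ and for $t\ge t_{n_0}$. On $I_n$ this field is supported in $r\cA$, and
\begin{equation}\label{size}
|\nabla^k\bar y|\le C\eps(N/r)^{k-1},\qquad0\le k\le3.
\end{equation}
On the first half of $I_n$ one can take $C=C_0$ in \eqref{size}. We define the force by
\[
U=\partial_tv(\bar y)+(\bar y\cdot\nabla)v(\bar y)+\nabla\bar y^Tv(\bar y)-f(\bar y).
\]
It is smooth for $t>0$, and $|U|\le CN/r$ on $I_n$. For $q<3$ we obtain on $I_n$
\[
\|\bar y\|_{2,q}+\|U\|_q\le Cn^8\rho^{n(3/q-1)}\to0,\qquad\|\bar y\|_{1,\infty}\le Cn^{-2}\to0.
\]
So $U$ and the solution $y^0=\bar y$ have the regularity claimed in the theorem.

Let $y$ be another $W_4$-solution on a subinterval of $(0,t_{n_0}]$. Put $w=e^{\nu t/\alpha}(y-\bar y)$ and $\bar A=A(\bar y)$. By \eqref{Nweak}, for $\phi\in V$,
\begin{gather}
(\partial_tw,\phi)_V+\Lambda(w,\phi)-\tfrac\nu\alpha(w,\phi)=\langle\mathcal R,\phi\rangle,\label{weq}\\
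\Lambda(z,\phi)=B(\bar y,z,\phi)+B(z,\bar y,\phi)+\tfrac\beta2\big(|\bar A|^2A(z)+2(\bar A:A(z))\bar A,A(\phi)\big).\notag
\end{gather}
The remainder satisfies $\|\mathcal R\|_{V'}\le C\|w\|_{2,4}^2$ when $\|w\|_{2,4}\le1$. On $I_n$, the form $\Lambda$ only involves the values of $z$ and $\phi$ in $r\cA$.

\subsection{Linear amplification on one interval}
For $\Phi\in V_{n-1}^\perp$ put $\gamma(\Phi)=r_{n-1}^{3/2}\,\Sigma:A(\Phi)(0)$. By \eqref{interior} and the definition of $\Phi_{n-1}$,
\begin{equation}\label{gamma}
|\gamma(\Phi)|\le C_0\|\Phi\|_V,\qquad\gamma(\Phi_{n-1})=1.
\end{equation}

\begin{lemma}\label{block}
Let $n>n_0$, $t'\in I_n$ and $\sigma>0$. Let $z\in C^1([t_n,t'];V)$, with $z(t)\in H^2(r\cA)$, satisfy $\|z(t_n)\|_V\le\sigma$ and
\[
\big|(\partial_tz,\phi)_V+\Lambda(z,\phi)-\tfrac\nu\alpha(z,\phi)\big|\le\sigma\|\phi\|_V\qquad\text{for all }\phi\in V.
\]
Then $\|z\|_V\le C\eps^{-2}\sigma$ on $[t_n,t']$. If $t'=t_{n-1}$, then for every $\Phi\in V_{n-1}^\perp$,
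\begin{equation}\label{gain}
\big|(z(t_{n-1})-z(t_n),\Phi)_V-\Gamma\gamma(\Phi)(z(t_n),\Phi_n)_V\big|\le(C_0\Gamma\rho+C\eps)\,\sigma\|\Phi\|_V.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a priori bounds.} Let $\|z\|_*=\|z\|_2+r^{-1}\|z\|_{L^2(B_{2r})}$, so that $\|z\|_*\le C_0\|z\|_V$. In $\Lambda(z,z)$, the term containing $(\bar y\cdot\nabla)A(z)$ vanishes. By \eqref{size}, the term containing $(z\cdot\nabla)\bar A$ is at most $C\eps N\|z\|_*\|z\|_V$, and the others are at most $C\|z\|_V^2$. Hence
\[
\tfrac d{dt}\|z\|_V\le C\|z\|_V+C\eps^{-3}\|z\|_*+\sigma.
\]

Next, let $\varphi\in L^2$ either satisfy $\|\varphi\|_2\le1$, or be supported in $B_{2r}$ and satisfy $\|\varphi\|_2\le1/r$. In both cases $\|\varphi\|_{6/5}\le C_0$, so $\phi=J\varphi$ satisfies $\|\phi\|_V+r\|\phi\|_{2,2}\le C_0$. Integrating by parts in the two transport terms, we find
\[
\big|\big((\bar y\cdot\nabla)A(z)+(z\cdot\nabla)\bar A,A(\phi)\big)\big|\le C\big(\eps rN^{-1}\|z\|_V+\eps\|z\|_{L^2(B_{2r})}\big)\|\phi\|_{2,2}\le C\eps\|z\|_V.
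\]
The other terms of $\Lambda(z,\phi)$ are also bounded by $C\eps\|z\|_V$. Since $(\partial_tz,\varphi)=(\partial_tz,\phi)_V$, duality gives
\[
\|\partial_tz\|_*\le C(\eps\|z\|_V+\|z\|_*+\sigma).
\]
Thus $\mathcal E=\|z\|_*+\eps^2\|z\|_V$ satisfies $\mathcal E'\le C\eps^{-1}\mathcal E+C\sigma$ on an interval of length at most $\eps$. It follows that
\begin{equation}\label{two}
\|z\|_*+\eps^2\|z\|_V\le C\sigma,\qquad\text{with }C=C_0\text{ on the first half of }I_n.
\end{equation}

For the rest of the proof we rescale. We replace $z$ by $r^{1/2}z(r\,\cdot)$, do the same with all test fields, and replace $\bar y$ by $r^{-1}\bar y(r\,\cdot)$. The expressions for $(\cdot,\cdot)_V$ and $\Lambda$ keep their form, except that the terms not containing $A(\phi)$ acquire a factor $r^2$. Now $\bar y=\eps\sum_jc_jY[a_je_2,\vartheta_j]$, and \eqref{two} gives
\begin{equation}\label{scaled}
\|z\|_{L^2(\cA)}\le C\sigma,\qquad\|z\|_{H^1(\cA)}\le C\eps^{-2}\sigma,\qquad\tfrac d{dt}(z,\phi)_V=-\Lambda(z,\phi)+O(\sigma\|\phi\|_V).
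\end{equation}
At most one $c_j$ is nonzero at a given time, and $j$ denotes its index.

\emph{Step 2: oscillating test fields.} Let $\Psi=Y[\chi,\vartheta]$ with $\|\chi\|_{C^3}\le C$. Then $\|\Psi\|_V\le C$ and $|(\bar y\cdot\nabla)A(\Psi)|\le C\eps$. Apart from the term containing $(z\cdot\nabla)\bar A$, every term in $\Lambda(z,\Psi)$ is therefore $O(\eps\|z\|_{H^1(\cA)})$. By \eqref{wave},
\[
\Lambda(z,\Psi)=\alpha\eps Nc_j\int_{\cA}\vartheta_j'\vartheta\,a_j\chi^2z^1\,dx+O(\eps^{-1}\sigma).
\]
Here and below, superscripts on $z$ and $\chi$ denote components. The product $\vartheta_j'\vartheta$ is its mean $\langle\vartheta_j'\vartheta\rangle$ plus a second harmonic. After one integration by parts in $x_1$, the harmonic contributes $O(\eps\|z\|_{H^1(\cA)})$. We integrate in time, using $\eps^2N=\eps^{-2}$, and obtain for $t=t_n+\eps s$
\begin{equation}\label{high}
(z(t),\Psi)_V=-\alpha\eps^{-2}\sum_{i=1}^2\langle\vartheta_i'\vartheta\rangle\int_0^sc_i\int_{\cA}a_i\chi^2z^1\,dx\,ds'+O(\sigma).
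\end{equation}

\emph{Step 3: slowly varying test fields.} Let $\|\Phi\|_V+\|\Phi\|_{C^4(\cA)}\le C$. In $\Lambda(z,\Phi)$, the cubic term is $O(\eps^2\|z\|_{H^1(\cA)})=O(\sigma)$. The convective terms are $O(\sigma)$, and so are the transport terms once the derivative is moved onto $A(\Phi)$. Let $\widetilde Q(L)=Q(\mathsf E,L)+Q(L,\mathsf E)$. By \eqref{wave} and an integration by parts,
\[
\Lambda(z,\Phi)=\frac{\eps c_j}2\int_{\cA}\vartheta_ja_j\,\widetilde Q(\nabla z):A(\Phi)\,dx+O(\sigma)=-\frac{\eps c_jN}2\int_{\cA}\vartheta_j'\,z\cdot\widetilde\chi_j\,dx+O(\sigma),
\]
where $\widetilde\chi_j^{\,i}=a_j\widetilde Q(e_i\otimes e_1):A(\Phi)$. Since $\int z\cdot\nabla(\vartheta_j\widetilde\chi_j^{\,1})=0$, we have $N\int\vartheta_j'z^1\widetilde\chi_j^{\,1}=O(\sigma)$. So we may replace $\widetilde\chi_j$ by $\chi_j=(0,\widetilde\chi_j^{\,2},\widetilde\chi_j^{\,3})$, whose second component is $2a_j\,\Sigma:A(\Phi)$. By \eqref{wave} again,
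\[
(z,Y[\chi_j,\vartheta_j])_V=\int z\cdot(r^2-\alpha\Delta)Y[\chi_j,\vartheta_j]\,dx=-\alpha N\int_{\cA}\vartheta_j'\,z\cdot\chi_j\,dx+O(\sigma).
\]
Thus $\Lambda(z,\Phi)=\frac{\eps c_j}{2\alpha}(z,Y[\chi_j,\vartheta_j])_V+O(\sigma)$. Together with \eqref{scaled} and \eqref{high}, this gives
\[
\frac d{ds}(z,\Phi)_V=c_j(s)\sum_{i=1}^2\langle\vartheta_i'\vartheta_j\rangle\int_0^sc_i\int_{\cA}a_ia_j\,z^1\,\Sigma:A(\Phi)\,dx\,ds'+O(\eps\sigma).
\]
Now $\langle\vartheta_j'\vartheta_j\rangle=0$ and $\langle\vartheta_1'\vartheta_2\rangle=\frac12$, while $c_2=0$ on $[0,\frac12]$ and $a_1a_2=a_2$. With $\bar z=\int_0^{1/2}c_1z\,ds$, we conclude that
\begin{align}
(z(t)-z(t_n),\Phi)_V&=O(\eps\sigma)\qquad\text{on the first half of }I_n,\label{half}\\
(z(t_{n-1})-z(t_n),\Phi)_V&=\Gamma\rho^{-3/2}\int_{\cA}a_2\,\bar z^1\,\Sigma:A(\Phi)\,dx+O(\eps\sigma).\label{full}
\end{align}

\emph{Step 4: conclusion.} Let $\Phi\in V_{n-1}^\perp$ with $\|\Phi\|_V=1$. Since $2r_n\le r_{n-1}/2$, estimate \eqref{interior} shows that Step 3 applies to $\Phi$. It also shows that, in the rescaled variables,
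\[
|\Sigma:A(\Phi)-\rho^{3/2}\gamma(\Phi)|\le C_0\rho^{5/2}\quad\text{on }\cA.
\]
By \eqref{two}, $\int_{\cA}|a_2\bar z^1|\le C_0\sigma$. Finally, \eqref{signal}, the bound $r^2\le C\eps$, and \eqref{half} with $\Phi=\Phi_n$ give
\[
\int_{\cA}a_2\bar z^1\,dx=(\bar z,\Phi_n)_V+O(\eps\sigma)=(z(t_n),\Phi_n)_V+O(\eps\sigma).
\]
Inserting these facts in \eqref{full} proves \eqref{gain}.
\end{proof}

\subsection{An invariant cone for the nonlinear equation}
Let $C_1\ge1$ bound $\|\Phi_n\|_V$, $\|\Phi_n\|_V^{-1}$ and the constants $C_0$ in \eqref{gamma} and \eqref{gain}. It does not depend on $\rho$, so we may fix
\begin{equation}\label{rho}
\rho=1/(16C_1^3).
\end{equation}
For $w=e^{\nu t/\alpha}(y-\bar y)$, put $\ell_n=(w(t_n),\Phi_n)_V$ and $E_n=\operatorname{dist}_V(w(t_n),V_n)$. We say that $(P_n)$ holds if $w(t_n)\in W_4$ and
\[
\ell_n>0,\qquad E_n\le4C_1\ell_n,\qquad\|w(t_n)\|_V\le r_n^{-1}\ell_n,\qquad\|\PP v(w(t_n))\|_4\le r_n^{-8}\ell_n.
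\]

\begin{lemma}\label{cone}
Let $n_0$ be large and $n>n_0$. Suppose that $(P_n)$ holds and $\ell_n\le2r_n^{20}$. Then the $W_4$-solution $y$ starting at $t_n$ exists on all of $I_n$, and $\|w\|_{2,4}\le r_n^{-9}\ell_n$ there. Moreover, $(P_{n-1})$ holds and
\begin{equation}\label{growth}
\tfrac12\Gamma\ell_n\le\ell_{n-1}\le\tfrac32\Gamma\ell_n.
\end{equation}
\end{lemma}

\begin{proof}
The force is smooth on $I_n$, so Theorem \ref{T1} provides $y$, and $y$ continues as long as it stays bounded in $W_4$. At $t_n$ we have $\|w\|_{2,4}\le Cr^{-8}\ell_n<r^{-9}\ell_n$. Consider an interval $[t_n,t']$ on which $\|w\|_{2,4}\le r^{-9}\ell_n$. On it $\|\mathcal R\|_{V'}\le Cr^{-18}\ell_n^2\le Cr^2\ell_n$.

Let $\zeta$ be the $V$-orthogonal projection of $w(t_n)$ onto $V_n$, and put $z=w-\zeta$. Then $\|z(t_n)\|_V=E_n$ and $\Lambda(\zeta,\cdot)=0$. Also $\|\zeta\|_{V'}\le C\|\zeta\|_{6/5}\le Cr^2\|\zeta\|_V\le Cr\ell_n$. By \eqref{weq}, Lemma \ref{block} applies to $z$ with $\sigma=4C_1\ell_n$ when $n_0$ is large. Hence
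\begin{equation}\label{Vbound}
\|w\|_V\le r^{-1}\ell_n+C\eps^{-2}\ell_n\le2r^{-1}\ell_n.
\end{equation}

The field $m=\PP v(w)$ satisfies \eqref{lie} for $\phi\in V$, with $u=y$, $g=0$ and
\[
h=\tfrac\nu\alpha m-(w\cdot\nabla)v(\bar y)-\nabla w^Tv(\bar y)+e^{\nu t/\alpha}(f(y)-f(\bar y)).
\]
We have $\|y\|_{1,\infty}\le C$, $\|\bar y\|_{3,\infty}\le Cr^{-3}$ and $\|w\|_{1,4}^2\le C\|w\|_{1,\infty}\|w\|_V\le C\|w\|_{2,4}\|w\|_V$. Therefore
\[
\|h\|_4\le C\|w\|_{2,4}+Cr^{-3}\|w\|_{1,4}\le C\|m\|_4+Cr^{-6}\|w\|_V.
\]
Lemma \ref{transport}, estimate \eqref{Vbound} and Gronwall's lemma give
\begin{equation}\label{Wbound}
\|m\|_4\le e^{C\eps}(r^{-8}+C\eps r^{-7})\ell_n\le2r^{-8}\ell_n.
\end{equation}
Thus $\|w\|_{2,4}<r^{-9}\ell_n$ on $[t_n,t']$. By continuity, the solution and all these bounds extend to $I_n$.

Since $\zeta\in V_n\subset V_{n-1}$, we have
\[
\ell_n=(z(t_n),\Phi_n)_V,\qquad\ell_{n-1}=(z(t_{n-1}),\Phi_{n-1})_V,\qquad E_{n-1}=\sup_\Phi\,(z(t_{n-1}),\Phi)_V,
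\]
where the supremum is over unit vectors $\Phi\in V_{n-1}^\perp$. Put $\Theta=(1+C_1\Gamma\rho+C\eps)\sigma$. For large $n_0$ we have $1+C\eps\le2\le\Gamma\rho$, so \eqref{rho} gives $\Theta\le8C_1^2\rho\Gamma\ell_n=\Gamma\ell_n/(2C_1)$. From \eqref{gamma}, \eqref{gain} and $\|z(t_n)\|_V\le\sigma$ we deduce
\[
|\ell_{n-1}-\Gamma\ell_n|\le C_1\Theta\le\tfrac12\Gamma\ell_n,\qquad E_{n-1}\le C_1\Gamma\ell_n+\Theta\le2C_1\Gamma\ell_n\le4C_1\ell_{n-1}.
\]
The other two conditions in $(P_{n-1})$ follow from \eqref{Vbound} and \eqref{Wbound}, because $\Gamma\ge4\rho^{-8}$.
\end{proof}

\subsection{Construction of the solutions}
Fix $\lambda\in(0,1]$ and $k>n_0$. For $\delta>0$, consider the solution starting at $t_k$ with $w(t_k)=\delta\Phi_k$. It satisfies $(P_k)$, because $\ell_k=\delta\|\Phi_k\|_V^2$, $E_k=\delta\|\Phi_k\|_V$ and $\|\PP v(\Phi_k)\|_4\le Cr_k^{-2}$. We claim that $\delta$ can be chosen so that
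\begin{equation}\label{target}
\ell_n\le\lambda r_n^{20}\quad(n_0\le n\le k),\qquad\ell_{n_0}=\lambda r_{n_0}^{20}.
\end{equation}

Let $\mathcal I$ be the set of $\delta>0$ for which the solution exists up to $t_{n_0}$ and the inequalities in \eqref{target} hold. This set is bounded. By Lemma \ref{cone} it contains all small $\delta$. Let $\delta_*=\sup\mathcal I$. By downward induction on $n$, for $\delta$ near $\delta_*$ the solution exists up to $t_n$ and satisfies $(P_n)$, the number $\ell_n$ is continuous in $\delta$, and $\ell_n\le\lambda r_n^{20}$ at $\delta_*$. Indeed, these properties at level $n$ give $\ell_n\le2r_n^{20}$ near $\delta_*$. Lemma \ref{cone} then bounds the solutions in $W_4$ on $I_n$, and Lemma \ref{stab} with Gronwall's lemma gives continuity of $\ell_{n-1}$. The inequality at $\delta_*$ follows by taking limits from $\mathcal I$.

Thus $\delta_*\in\mathcal I$. By \eqref{growth}, the ratio $\ell_n/r_n^{20}$ at least doubles from $n$ to $n-1$. If $\ell_{n_0}<\lambda r_{n_0}^{20}$ at $\delta_*$, all the inequalities in \eqref{target} would be strict, and $\mathcal I$ would contain numbers larger than $\delta_*$. This proves the claim.

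Denote the resulting solution by $y_k$, and put $w_k=e^{\nu t/\alpha}(y_k-\bar y)$. By Lemma \ref{cone},
\begin{equation}\label{small}
\|w_k\|_{2,4}\le r_n^{11}\quad\text{on }I_n,\qquad n_0<n\le k.
\end{equation}
For $t\ge t_{n_0}$ the force vanishes. There, Lemma \ref{transport} and \eqref{tame} give $\frac d{dt}\|\PP v(y_k)\|_4\le C\|\PP v(y_k)\|_4$ as long as $\|y_k\|_{1,\infty}\le1$. So, if $n_0$ is large in terms of $T$, the solution $y_k$ exists up to $T$ and is bounded in $W_4$ on $[t_{n_0},T]$, uniformly in $k$ and $\lambda$.

On each interval $[t_n,T]$, the solutions $y_k$ are bounded in $W_4$ and their time derivatives are bounded in $V$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1(\overline D)$, locally uniformly on $(0,T]$. As in Section \ref{S5}, the limit $y^\lambda$ solves the equation on $(0,T]$ and is continuous there with values in $W_4$. By \eqref{small}, $\|y^\lambda-\bar y\|_{2,4}\to0$ as $t\to0$. Hence $y^\lambda\in C([0,T];W_q\cap C^1(\overline D))$ for all $q\in[2,3)$, and \eqref{weak} holds with $y_0=0$. Finally, \eqref{target} gives
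\[
e^{\nu t_{n_0}/\alpha}\big(y^\lambda(t_{n_0}),\Phi_{n_0}\big)_V=\lambda r_{n_0}^{20},
\]
and this also holds for $y^0=\bar y$. So the solutions $y^\lambda$, $0\le\lambda\le1$, are distinct.\qed

\end{document}
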